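\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Coh}{\mathcal Coh}
\newcommand{\cExt}{\mathcal Ext}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}
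\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Todd}{Todd}

\begin{document}
\title[Moduli of sheaves without boundedness]{Moduli spaces of sheaves for systems of ample classes, without boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semistability conditions which M\'egy, Pavel and Toma attach to systems of ample cycle classes. In every characteristic, and with no boundedness assumption, we show that the semistable sheaves of a given numerical class have a moduli space which is a separated scheme, locally of finite type, with projective irreducible components. This is sharp: for sheaves of any dimension at least three, a connected component may have infinitely many irreducible components.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Moduli spaces of sheaves on a projective variety are traditionally built in two steps. One proves that the semistable sheaves with given invariants form a bounded family, and one takes a quotient of a parameter space for this family. For semistability with respect to an ample divisor this was carried out by Gieseker \cite{Gie}, Maruyama \cite{Mar} and Simpson \cite{Sim}, and completed in positive characteristic by Langer \cite{Lan}. The outcome is a projective scheme.

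Wall-crossing in higher dimensions calls for more general parameters, cf.\ \cite{GRT}. M\'egy, Pavel and Toma \cite{MPT} associate a semistability condition for $d$-dimensional sheaves on a smooth projective variety $X$ with any system $\alpha=(\alpha_d,\ldots,\alpha_0)$ in which $\alpha_j$ is an interior point of the nef cone of codimension $j$ cycles. Their main existence result \cite[Theorem 5.1]{MPT} gives a proper algebraic space as a good moduli space for the $\alpha$-semistable sheaves of a numerical class $\gamma$. It has two hypotheses: the characteristic is zero, and the sheaves of class $\gamma$ which are slope-semistable for $(\alpha_d,\alpha_{d-1})$ are bounded. The second hypothesis holds for $d\le2$, see Pavel, Ross and Toma \cite{PRT1}, and for special classes $\alpha_{d-1}$ when $d\ge3$, see \cite{GRT,PRT1,PRT2}.

Our aim is to find out what is true when both hypotheses are dropped. The answer is Theorem \ref{thm:main}: \emph{for all $X$, $\alpha$, $\gamma$ and in every characteristic, the moduli space exists, it is a separated scheme locally of finite type, and each of its quasi-compact subsets lies in a projective closed subscheme.} In particular its irreducible components are projective, and in the situation of \cite{MPT} the whole space is projective. One would like to have the same for connected components, as for Hilbert schemes. Theorem \ref{thm:example} shows that \emph{this fails for every $d\ge3$}, even for $\alpha$ in an open set.

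In Section \ref{sec:limits} we prove the statement which replaces the boundedness hypothesis: the semistable limits of a bounded family are bounded, Theorem \ref{thm:limits}. Its closest antecedent is Toma's semistable reduction over higher-dimensional bases in complex geometry \cite[Theorem 4.1]{Tom}. In Section \ref{sec:stack} we construct the moduli space by applying the criterion of Alper, Halpern-Leistner and Heinloth \cite{AHH} to an exhaustion of the moduli stack. Projectivity is proved in Section \ref{sec:proj} and the examples are given in Section \ref{sec:example}. In Section \ref{sec:chambers} we obtain the chamber structure of \cite{MPT}, unconditionally, on every irreducible component of the stack of coherent sheaves.

Like Faltings \cite{Fal}, we prove projectivity by studying determinant line bundles directly. Our estimate on curves, Lemma \ref{lem:positivity}, is a quantitative analogue of the Positivity Lemma of Bayer and Macr\`i \cite{BM}. Projectivity of Bridgeland moduli spaces over $\mathbb C$ was recently obtained by Mizuno and Yoshida \cite{MY} and by Nuer, Tajakka and Tirabassi \cite{NTT}. We share with \cite{NTT} the use of the integral transform of a well-chosen line bundle on a curve and of a Seshadri-type bound. In our setting semistability is a lexicographic condition, so there is no single candidate for an ample class. We treat the degrees one at a time, in the spirit of Fogarty's truncated Hilbert functors \cite{Fog}.

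\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field of any characteristic, $X$ is a smooth projective $k$-variety of dimension $n$, and $\cO_X(1)$ is a very ample line bundle of class $h$. Sheaves are coherent, and a sheaf of negative dimension is zero. Over an extension field of $k$, stability notions refer to the algebraic closure. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Degree functions and semistability}
Let $\Amp^j(X)$ be the interior of the cone of real numerical classes of codimension $j$ which are non-negative on all $j$-dimensional subvarieties. For a class $\beta$ put $\deg_\beta F=\int_X\ch(F)\beta\Todd_X$. We fix the numerical class $\gamma$ of a sheaf of dimension $d\ge1$ and a system
\[
\alpha=(\alpha_d,\ldots,\alpha_0)\in\Amp^d(X)\times\dots\times\Amp^0(X).
\]
For $0\le j<d$ and $0\le s<d$ we define additive functions
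\[
u_j=\frac{\deg_{\alpha_j}\gamma}{\deg_{\alpha_d}\gamma}\,\deg_{\alpha_d}-\deg_{\alpha_j},
\qquad u^s=(u_{d-1},\ldots,u_s).
\]
Tuples are always ordered lexicographically. Note that
\begin{equation}\label{eq:torsion}
\text{if }\dim T<d,\text{ then }u^s(T)\le0,\text{ with equality exactly when }\dim T<s.
\end{equation}

\begin{defn}
A sheaf $F$ of dimension at most $d$ is \emph{$s$-semistable} if $u^s(F)=0$ and $u^s(G)\ge0$ for all $G\subset F$. It is \emph{$s$-stable} if moreover it is pure of dimension $d$ and $u^s(G)>0$ whenever $G\ne0$ and $\dim F/G=d$.
\end{defn}

A sheaf of class $\gamma$ is \emph{$\alpha$-semistable} in the sense of \cite{MPT} if and only if it is $0$-semistable. It is \emph{slope-semistable} for $(\alpha_d,\alpha_{d-1})$ if and only if it is pure and $(d-1)$-semistable.

If $F$ is $s$-semistable and $G\subset F$ has $u^s(G)=0$, then $G$ and $F/G$ are $s$-semistable. By \eqref{eq:torsion}, $u^s$ also vanishes on the saturation of $G$. Hence an $s$-semistable sheaf of pure dimension $d$ has a filtration with $s$-stable factors. The $0$-semistable sheaves form an abelian category of finite length, to which the terms Jordan--H\"older factor, polystable and S-equivalent refer.

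\subsection{Known results}
We shall use Lemma 3.5, Proposition 4.1 and Theorem 4.1 of \cite{MPT}, which hold in any characteristic and do not assume boundedness of semistability.

\begin{thm}[M\'egy--Pavel--Toma]\label{thm:MPT}\
\begin{enumerate}
\item Let $\mathfrak F$ be a set of quotients of a fixed sheaf, of dimension at most $d$ and with bounded $\deg_{\alpha_d}$, and let $\beta\in\Amp^{d-1}(X)$. Then $\deg_\beta$ is bounded below on $\mathfrak F$. The members of $\mathfrak F$ of pure dimension $d$ with $\deg_\beta\le C$ form a bounded set.
\item In flat families, $\alpha$-semistability and $s$-stability are open conditions.
\item A flat family over a smooth curve with $\alpha$-semistable generic fibre can be modified over finitely many points so that all its fibres are $\alpha$-semistable.
\end{enumerate}
\end{thm}

If $K\subset\Amp^{d-1}(X)$ is compact and $\eta>0$ is small, then $K-\eta h^{d-1}$ lies in the convex hull of finitely many ample classes. Applying (1) to these classes and to $h^{d-1}$, we get
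\begin{equation}\label{eq:linear}
|\deg_{h^{d-1}}F|\le C\max(1,\deg_\beta F)\qquad\text{for all }F\in\mathfrak F,\ \beta\in K.
\end{equation}

\begin{thm}[Langer {\cite[Section 4]{Lan}}]\label{thm:Langer}
The pure sheaves of class $\gamma$ all of whose subsheaves satisfy $\deg_{h^{d-1}}\le C$ form a bounded set.
\end{thm}

\section{Boundedness of semistable limits}\label{sec:limits}

We recall how two limits of the same family are related. Let $R$ be a discrete valuation ring over $k$ with uniformizer $t$. Let $\cE,\cE'$ be $R$-flat sheaves on $X_R$ with the same generic fibre and with special fibres $E,E'$. Put $A_i=\cE\cap t^i\cE'$. The images $F_i\subset E$ of the $A_i$ form a finite decreasing filtration, the images $F'_i\subset E'$ of the $t^{-i}A_i$ form a finite increasing filtration, and
\begin{equation}\label{eq:opposite}
F_i/F_{i+1}\cong A_i/(A_{i+1}+tA_{i-1})\cong F'_i/F'_{i-1}.
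\end{equation}
In particular the subsheaf $F'_i$ of $E'$ has the same class as the quotient $E/F_{i+1}$ of $E$.

\begin{thm}\label{thm:limits}
Let $\cZ$ be the closure, in the stack $\Coh_X$ of coherent sheaves, of a bounded set of sheaves of class $\gamma$. Let $K\subset\Amp^d(X)\times\Amp^{d-1}(X)$ be compact. Then the sheaves in $\cZ$ which are slope-semistable for some element of $K$ form a bounded set.
\end{thm}

\begin{proof}
We may assume that $\cZ$ is the closure of the open substack of $m$-regular sheaves of class $\gamma$. A sheaf $E'$ as in the statement is then the special fibre of a family $\cE'$ over a discrete valuation ring with residue field $k$, whose generic fibre is $m$-regular. This generic fibre is a quotient of $\cO(-m)^{\oplus N}$, with $N$ fixed. By properness of the Quot scheme it has a flat extension $\cE$ whose special fibre $E$ is a quotient of $\cO_X(-m)^{\oplus N}$. Theorem \ref{thm:MPT}(1) applies to the set of all quotients of all such $E$.

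Write $\deg=\deg_{h^{d-1}}$. In the notation above put $Q_i=E/F_{i+1}$ and $G_i=F_i/F_{i+1}=\ker(Q_i\to Q_{i-1})$. If $E'$ is slope-semistable for $(\beta_d,\beta_{d-1})\in K$, then
\[
\deg_{\beta_{d-1}}Q_i=\deg_{\beta_{d-1}}F'_i\le C.
\]
By \eqref{eq:linear} we get $|\deg Q_i|\le C$, and hence $|\deg G_i|\le C$.

By \eqref{eq:opposite}, a subsheaf $P\subset E'$ has a filtration with factors $P_i\subset G_i$. There are at most $\deg_{h^d}\gamma$ indices with $\dim G_i=d$, and for these
\[
\deg P_i=\deg Q_i-\deg(Q_i/P_i)\le C.
\]
For the remaining indices $\deg P_i\le\deg G_i$, so together they contribute at most
\[
\deg\gamma-\sum_{\dim G_i=d}\deg G_i\le C.
\]
Thus $\deg P\le C$, and Theorem \ref{thm:Langer} applies.
\end{proof}

\section{The moduli stack and its moduli space}\label{sec:stack}

Let $\cM\subset\Coh_X$ be the open substack of $\alpha$-semistable sheaves of class $\gamma$. It is locally of finite type and has affine diagonal. We use Alper's adequate moduli spaces \cite{Alp}, which in characteristic zero are the same as good moduli spaces.

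By \cite[Theorem 5.4]{AHH}, a stack of finite type over $k$ with affine diagonal has a separated adequate moduli space if it is locally reductive, $\Theta$-reductive and S-complete. This space is of finite type by \cite{Alp}. Local reductivity means here that every closed point has an \'etale neighbourhood $[\operatorname{Spec}A/\GL_N]$ inducing an isomorphism of stabilizers at that point. The other two conditions may be tested on discrete valuation rings essentially of finite type over $k$.

We apply this criterion to the locus $\cM_m\subset\cM$ of sheaves all of whose Jordan--H\"older factors are $m$-regular. These loci increase with $m$ and exhaust $\cM$.

\begin{lem}\label{lem:open}
The substack $\cM_m$ is open, of finite type, $\Theta$-reductive and S-complete.
\end{lem}

\begin{proof}
It is contained in the open substack of $m$-regular sheaves in $\cM$, which is of finite type. Consider a family $E$ of such sheaves over a scheme $S$ of finite type. By Theorem \ref{thm:MPT}(1) the quotients of its fibres with $u^0=0$ are bounded. So the flags $G_1\subset G_2$ in the fibres with $u^0(G_1)=u^0(G_2)=0$ are parametrized by a projective $S$-scheme. The locus where $G_2/G_1$ is not $m$-regular is closed, and its image in $S$ is the complement of the preimage of $\cM_m$. This proves openness.

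The stack $\Coh_X$ is $\Theta$-reductive and S-complete \cite[Section 7]{AHH}. It remains to see that the sheaves filling in the test diagrams belong to $\cM_m$.

In the first case we are given a family in $\cM_m$ over a discrete valuation ring, and a filtration of its generic fibre with semistable graded sheaf. The filling is the graded sheaf of the limit filtration of the special fibre $E$, and all terms of that filtration have $u^0=0$.

In the second case we are given two families in $\cM_m$ with the same generic fibre, and the filling is the sum of the sheaves \eqref{eq:opposite}. Here
\[
0\le u^0(F'_i)=u^0(E/F_{i+1})\le0.
\]
In both cases the filling is semistable and S-equivalent to $E$, so it lies in $\cM_m$.
\end{proof}

Every semistable sheaf specializes to the sum of its Jordan--H\"older factors. By semicontinuity of $\dim\Hom(F,-)$ for stable $F$, a polystable sheaf cannot specialize to a different one. So the closed points of $\cM_m$ are its polystable sheaves. The next argument imitates the slice construction for quiver representations, cf.\ \cite{DZ}.

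\begin{lem}\label{lem:slice}
The stack $\cM_m$ is locally reductive.
\end{lem}

\begin{proof}
Write $\cM_m=[R/\GL(V)]$, where $R$ is open in a Quot scheme of $V\otimes\cO_X(-m)$. Embed $R$ in a Grassmannian $\mathbb G$ of subspaces of $V\otimes H$, with $H=H^0(\cO_X(l))$ and $l\gg0$.

A polystable sheaf $\bigoplus E_i\otimes k^{n_i}$, with distinct stable $E_i$, gives a decomposition $V=\bigoplus V_i\otimes k^{n_i}$ and a point $K=\bigoplus K_i\otimes k^{n_i}$ of $R$, where $K_i\subset V_i\otimes H$. Its stabilizer scheme is $G=\prod\GL_{n_i}$. Choose complements $W_i$ of the $K_i$. They define a $G$-stable affine chart of $\mathbb G$ centred at $K$, namely
\[
\bigoplus_{i,j}\Hom(K_i,W_j)\otimes\Hom(k^{n_i},k^{n_j}).
\]
The differential of the orbit map has the form $\bigoplus\tau_{ij}\otimes\mathrm{id}$, with $\tau_{ij}\colon\Hom(V_i,V_j)\to\Hom(K_i,W_j)$. Complements to the images of the $\tau_{ij}$ therefore give a $G$-stable complement $S$ to the tangent space of the orbit.

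The map $\GL(V)\times^GS\to\mathbb G$ is \'etale at $(1,0)$, and so is its base change $\GL(V)\times^G(S\cap R)\to R$. Since $G$ is geometrically reductive, the fixed point $0$ has a $G$-stable affine open neighbourhood $S'$ in $S\cap R$ over which this map is \'etale. The scheme $\GL(V)\times^GS'$ is affine, and its quotient stack by $\GL(V)$ is the required neighbourhood.
\end{proof}

\begin{prop}\label{prop:existence}
The stack $\cM$ has an adequate moduli space $M$, which is a separated algebraic space locally of finite type. Its closed points are the S-equivalence classes. Every quasi-compact subset of $M$ has quasi-compact closure, and every quasi-compact closed subspace of $M$ is proper.
\end{prop}

\begin{proof}
By the two lemmas, $\cM_m$ has a separated adequate moduli space $M_m$ of finite type, whose closed points are the S-equivalence classes in $\cM_m$. The substack $\cM_m\subset\cM_{m+1}$ is a union of such classes and $\cM_{m+1}\to M_{m+1}$ is closed. Hence $\cM_m$ is the preimage of an open subspace of $M_{m+1}$, which must be $M_m$. We put $M=\bigcup M_m$.

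By Theorem \ref{thm:limits} the closure of $\cM_m$ in $\cM$ is quasi-compact. Its image is closed and quasi-compact, and contains $M_m$. Finally, a map from a punctured smooth curve to $M$ lifts generically to $\cM$ after a finite cover, and then extends by Theorem \ref{thm:MPT}(3). Together with Chow's lemma, this shows that closed subspaces of finite type are proper.
\end{proof}

\section{Projectivity}\label{sec:proj}

We fix $m$. The letter $B$ denotes a smooth connected projective curve, and $p,q$ are the projections of $X\times B$ to $X$ and $B$. Pull-backs along $p$ and $q$ are omitted from the notation.

\subsection{Determinant line bundles}
Let $U$ be the space of rational linear forms on the numerical Grothendieck group of $X$ which vanish on all Jordan--H\"older factors of sheaves in $\cM_m$. We complete the list of the $u_j$ by
\[
u_d=\deg_{h^{d+1}}.
\]
Then $u_0,\ldots,u_d\in U_\R$. Write each $w\in U$ as $\chi(\tilde w\cdot-)$, with $\tilde w\in K(X)_\Q$ depending linearly on $w$.

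For integral $\tilde w$, let $\cL$ be the determinant of cohomology of the universal sheaf over $\cM_m$ tensored with $\tilde w$. At a closed point $x=\bigoplus E_i\otimes k^{n_i}$ the stabilizer acts on $\cL$ through $\prod\det^{w(E_i)}=1$. Apply the definition of adequacy to the surjection of algebras
\[
\bigoplus_{e\ge0}\cL^e\longrightarrow\bigoplus_{e\ge0}\cL^e|_{\mathrm B\!\Aut(x)}.
\]
It shows that, \'etale locally on $M_m$, a power of $\cL$ has a section not vanishing at $x$. The zero locus of this section has closed image, which misses the image of $x$. By quasi-compactness, one power of $\cL$ is trivial \'etale locally on $M_m$, and so descends. We obtain a linear map $\lambda\colon U\to\Pic(M_m)_\Q$, which we extend to real coefficients.

For a sheaf $F$ on $X\times B$ put $\ell_j(F)=u_j(Rp_*F)$ and $\ell^s(F)=u^s(Rp_*F)$. Suppose that $F$ is flat over $B$ and that $u_j$ vanishes on its fibres. By Riemann--Roch on $B$, the number $\ell_j(F)$ is then the degree of the determinant class attached to $u_j$. It is unchanged when $F$ is twisted by a line bundle on $B$, and under a finite cover it is multiplied by the degree. In particular
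\begin{equation}\label{eq:degree}
\deg_B\lambda(u_j)=\ell_j(E)\qquad\text{for a family $E$ in $\cM_m$ over $B$.}
\end{equation}

\subsection{Families over curves}
In this subsection and the next, $0\le s<d$.

\begin{lem}\label{lem:models}
Let $F,F'$ be flat families over $B$, all of whose fibres are $s$-semistable. If they are isomorphic over a dense open subset of $B$, then $\ell^s(F)=\ell^s(F')$.
\end{lem}

\begin{proof}
After a twist by a line bundle on $B$ we have $F'\subset F$, and $F/F'$ has a finite filtration by quotients of fibres of $F$. These quotients have $u^s\le0$, so $\ell^s(F)\le\ell^s(F')$. We conclude by symmetry.
\end{proof}

\begin{lem}\label{lem:positivity}
Let $\mathfrak S$ be a bounded set of $s$-stable sheaves. Let $F$ be a flat family over $B$ with general fibres in $\mathfrak S$, supported on $Y\times B$ for a closed subset $Y\subset X$ of dimension $d$. Then $\ell^s(F)\ge0$. If moreover $\ell_j(F)=0$ for $s<j<d$, then there is a line bundle $L$ on $B$ such that $p_*(F\otimes L)=0$ and $Q=R^1p_*(F\otimes L)$ satisfies
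\[
|\deg_{h^j}Q|\le C\,\ell_s(F)\qquad\text{for all }j\ge s.
\]
The constant depends on $\mathfrak S$, but not on $B$ or $F$.
\end{lem}

\begin{proof}
If $p_*(F\otimes L)\ne0$, then its map to $F_b$ is non-zero for general $b\in B$. Since $F_b$ is pure, the kernel $p_*(F\otimes L(-b))$ has strictly smaller $\deg_{h^d}$. These direct images are supported on $Y$, so their degrees $\deg_{h^d}$ are non-negative integers. Hence $p_*(F\otimes L)=0$ for some $L$. On the other hand, for all $L$ of large degree we have $p_*(F\otimes L)\ne0$ and $R^1p_*(F\otimes L)=0$.

Choose $L$ of maximal degree with $p_*(F\otimes L)=0$. Take distinct points $b_1,b_2,\ldots$ with $F_{b_i}\in\mathfrak S$, and put $L_i=L(b_1+\dots+b_i)$. We have exact sequences
\[
p_*(F\otimes L_i)\to F_{b_i}\to R^1p_*(F\otimes L_{i-1})\to R^1p_*(F\otimes L_i)\to0.
\]
The image $G_i\subset F_{b_i}$ of the first map contains $p_*(F\otimes L(b_i))$, which is non-zero by maximality. Thus $Q$ has a finite filtration with factors $F_{b_i}/G_i$, where $G_i\ne0$, and
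\[
\ell^s(F)=-u^s(Q)=\sum_iu^s(G_i)\ge0.
\]

Under the additional assumption, $u_j(G_i)=0$ for all $i$ and $s<j<d$. So it suffices to prove that $|\deg_{h^j}(A/G)|\le Cu_s(G)$ for $j\ge s$, whenever $0\ne G\subset A\in\mathfrak S$ and $G$ has this vanishing property.

Let $\bar G$ be the saturation of $G$, and put $T=\bar G/G$ and $P=A/\bar G$. In $u^s(G)=u^s(\bar G)+(-u^s(T))$ both terms are non-negative, so both vanish in the positions $j>s$. Therefore $\dim T\le s$ and
\[
u_s(G)=u_s(\bar G)+\deg_{\alpha_s}T.
\]
The contribution of $T$ is controlled by $0\le\deg_{h^s}T\le C\deg_{\alpha_s}T$.

If $P\ne0$, then $u_s(\bar G)>0$ by stability. The sheaves $P$ with $u_{d-1}(\bar G)\le1$ have finitely many classes by Theorem \ref{thm:MPT}(1), so they satisfy $|\deg_{h^j}P|\le Cu_s(\bar G)$. If $u_{d-1}(\bar G)>1$, then $s=d-1$. In this case the same inequality follows from \eqref{eq:linear} for $j=d-1$, and it is clear for $j\ge d$.
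\end{proof}

\subsection{Rational functions of controlled degree}
Let $V^\circ$ be an integral scheme of finite type over $k$. By a \emph{curve in $V^\circ$} we mean a rational map $B\dashrightarrow V^\circ$. A regular function $f$ on $V^\circ$ then induces a map $f_B\colon B\to\PP^1$. We give two ways of producing a non-constant $f$ for which $\deg f_B$ can be estimated.

\begin{lem}\label{lem:chow}
Let $Z\subset X\times V^\circ$ be flat over $V^\circ$, with geometrically integral fibres of dimension $e$ which are not all equal. After shrinking $V^\circ$, there is a non-constant regular function $f$ such that
\[
\deg f_B\le h^{e+1}\cdot p_*[Z_B]
\]
for every curve in $V^\circ$. Here $Z_B\subset X\times B$ is the closure of the pull-back of $Z$.
\end{lem}

\begin{proof}
Take for $f$ a non-constant ratio of two coefficients of the Chow form of the fibres. The incidence cycle in $|\cO_X(1)|^{e+1}\times Z_B$ pushes forward to an effective divisor on $|\cO_X(1)|^{e+1}\times B$. Its general fibre over $B$ is defined by the Chow form, and its degree along $B$ is $h^{e+1}\cdot p_*[Z_B]$. So $f_B$ is a ratio of two sections of a line bundle of that degree.
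\end{proof}

Let $F$ be pure of dimension $d$, with reflexive hull $F^{DD}$, see \cite[Section 1.1]{HL}. The \emph{$s$-hull} of $F$ is the largest sheaf $A$ between $F$ and $F^{DD}$ with $\dim A/F<s$. The sheaf $F^{DD}$ satisfies $S_2$, and $F^{DD}/A$ has no associated point of dimension less than $s$. Hence $A$ has depth at least two at all points of its support whose closure has dimension less than $s$.

If $F$ is $s$-stable, so is $A$. A non-zero map between two such hulls is injective with cokernel of dimension less than $s$, by stability and \eqref{eq:torsion}. By the depth property and purity, it is an isomorphism.

\begin{lem}\label{lem:hulls}
Let $\cF$ be a flat family of $s$-stable sheaves over $V^\circ$, supported on $Y\times V^\circ$ with $\dim Y=d$. Assume that two of its fibres have non-isomorphic $s$-hulls, and let $\mathfrak B$ be a bounded set of sheaves. After shrinking $V^\circ$, there are a non-constant regular function $f$ and a constant $C$ with the following property. Let $B$ be a curve in $V^\circ$, and let $F$ be a flat extension over $B$ of the pull-back of $\cF$, with all fibres in $\mathfrak B$ and with $\ell_j(F)=0$ for $s<j<d$. Then
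\[
\deg f_B\le C\,\ell_s(F).
\]
\end{lem}

\begin{proof}
\emph{Step 1: restriction to codimension $s$.}
Let $A,A'$ be the two hulls, so that $\Hom(A,A')=0$. Suppose $s>0$. Then $A'$ has depth at least two at closed points, so $H^i(A'(-a))=0$ for $i\le1$ and $a\gg0$. Resolving $A$ by sums of line bundles $\cO_X(-j)$, we get $\Ext^1(A,A'(-a))=0$ for $a\gg0$. Hence $\Hom(A|_D,A'|_D)=0$ for a general $D\in|\cO_X(a)|$.

By local duality, purity and the depth property of $A'$ say that $\cExt^{n-j}(A',\omega_X)$ has dimension at most $j-1$ for $j<d$, and at most $j-2$ for $j\le s$. For general $D$ we have
\[
\cExt^{n-j+1}(A'|_D,\omega_X)\cong\cExt^{n-j}(A',\omega_X)(a)|_D.
\]
So $A'|_D$ has the same properties for $(d-1,s-1)$, and we may repeat the process. After $s$ general choices we reach a complete intersection, of degrees $a_1,\ldots,a_s$, along which the two fibres coincide with their hulls.

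Let $P=\prod H^0(\cO_X(a_i))$ be the space of equations of such complete intersections $\Lambda$. For $s=0$ it is a point and $\Lambda=X$. The pairs $(v,\Lambda)$ for which the Koszul complex of the equations on $\cF_v$ resolves $\cF_v|_\Lambda$ form a dense open set $\Omega\subset V^\circ\times P$. Over it the restrictions form a flat family of non-zero sheaves. By semicontinuity, $\Hom(\cF_v|_\Lambda,\cF_{v'}|_\Lambda)=0$ for general $(v,v',\Lambda)$.

\emph{Step 2: the function.}
Choose $m_1$ so that the sheaves in this family are $m_1$-regular and those in $\mathfrak B$ are $(m_1-\sum a_i)$-regular. Take $m_2\gg m_1$, and put
\[
H=H^0(\cO_X(m_2-m_1)),\qquad N_i=h^0(\cF_v|_\Lambda(m_i))>0.
\]
A basis of $H^0(\cF_v|_\Lambda(m_1))$ gives a point of the Grassmannian of $N_2$-dimensional quotients of $k^{N_1}\otimes H$. The $\GL_{N_1}$-orbit of this point determines $\cF_v|_\Lambda$.

The closure of the union of these orbits is irreducible, and by Rosenlicht's theorem \cite{Ros} its invariant rational functions separate general orbits. By Step 1, one of them induces a rational function $\Phi(v,\Lambda)$ which depends on $v$. Write this invariant as $\Psi_1/\Psi_2$, with forms $\Psi_i$ of degree $e$ in the Pl\"ucker coordinates. Shrink $\Omega$ so that $\Psi_2$ does not vanish identically on any of the corresponding orbits. For a general $\Lambda_0$ the function $f=\Phi(-,\Lambda_0)$ is non-constant, and we shrink $V^\circ$ so that $V^\circ\times\{\Lambda_0\}\subset\Omega$.

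\emph{Step 3: two vector bundles on $B$.}
Let $B$, $F$ be as in the statement, let $g$ be the genus of $B$, and take $L,Q$ from Lemma \ref{lem:positivity}. Choose $\Lambda$ general with respect to these data. Its equations are then regular on $F$ and on $Q$. Since the degree of a rational function can only drop under specialization, we also have $\deg f_B\le\deg\Phi(-,\Lambda)_B$.

The Koszul complex shows that $Rp_*(F|_\Lambda\otimes L)=Q|_\Lambda[-1]$ and that $F|_\Lambda(m_i)$ has no higher direct images under $q$. So the sheaves $W_i=q_*(F|_\Lambda(m_i))$ satisfy
\[
H^0(W_i\otimes L)=0,\qquad\chi(W_i\otimes L)=-\chi(Q|_\Lambda(m_i)).
\]
In particular $W_i$ is locally free, of rank $N_i$. The last Euler characteristic is a fixed linear combination of the $\deg_{h^j}Q$ with $j\ge s$. Putting $c=g-1-\deg L$, we obtain
\begin{equation}\label{eq:W}
|\deg W_i-N_ic|\le C\,\ell_s(F),\qquad i=1,2.
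\end{equation}

Set $c'=c$ in characteristic zero and $c'=c+2g$ otherwise. We claim that the twist of $W_1^\vee$ by a line bundle of degree $c'$ is nef. In characteristic zero this follows from Hartshorne's criterion \cite{Har71}, since all subbundles of $W_1$ have slope at most $c$. In any characteristic $H^1(W_1^\vee\otimes\omega_B\otimes L^{-1})=0$, so this bundle becomes globally generated after any twist of degree $g+1$. This gives the other case.

\emph{Step 4: the estimate.}
We use a variant of an argument of Cornalba and Harris \cite{CH}. On the bundle of lines in $\mathcal Hom(\cO_B^{N_1},W_1)$, let $\xi$ be the class of $\cO(1)$ and $\varphi$ the class of a fibre. The class $\zeta=\xi+c'\varphi$ is nef, and
\[
\zeta^{N_1^2}=N_1(N_1c'-\deg W_1).
\]
The multiplication $W_1\otimes H\to W_2$ gives a tautological map $k^{N_1}\otimes H\otimes\cO\to W_2\otimes\cO(1)$. Evaluating $\Psi_1,\Psi_2$ on its maximal minors, we get two sections of a line bundle of class $e(N_2\xi+(\deg W_2)\varphi)$. The second is non-zero, and by invariance their ratio is $\Phi(-,\Lambda)_B$. So the divisor of the second section contains the pull-back of the polar divisor of this function. Intersecting with $\zeta^{N_1^2-1}$ yields
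\[
\deg f_B\le e\bigl(N_1N_2(N_1c'-\deg W_1)+\deg W_2-N_2c'\bigr).
\]
By \eqref{eq:W} this is the assertion in characteristic zero.

In positive characteristic we get $\deg f_B\le C(\ell_s(F)+g)$. Apply this inequality to the iterated Frobenius covers of $B$. They have the same genus, while $\deg f_B$ and $\ell_s(F)$ are multiplied by their degree. In the limit the term $g$ disappears.
\end{proof}

\subsection{Ampleness}
We now show that on any subvariety of $M_m$ one of the two constructions applies.

\begin{prop}\label{prop:pencil}
Let $V$ be an integral proper scheme of positive dimension, finite over $M_m$. After replacing $V$ by an integral finite cover, there are a dense open set $V^\circ$, a non-constant regular function $f$ on $V^\circ$, an index $0\le s\le d$ and $\varepsilon>0$ such that every curve $B$ in $V^\circ$ satisfies
\[
\deg_B\lambda(u_j)=0\quad\text{for }j>s,\qquad\deg_B\lambda(u_s)\ge\varepsilon\deg f_B.
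\]
\end{prop}

\begin{proof}
We freely normalize $V$ in finite extensions of its function field and shrink $V^\circ$. Thus we may assume that $V^\circ\to M_m$ is induced by a family $\cE$, and that the components of its support are flat over $V^\circ$ with geometrically integral fibres. For a curve $B$ in $V^\circ$, Theorem \ref{thm:MPT}(3) extends the pull-back of $\cE$ to a family $E$ in $\cM$. Since $M$ is separated, $E$ induces the given map $B\to V\to M_m$. So $E$ is a family in $\cM_m$, and \eqref{eq:degree} applies.

By Grothendieck--Riemann--Roch, $\ell_d(E)=h^{d+1}\cdot p_*[E]$, where $[E]$ is the $(d+1)$-dimensional support cycle. If a component of the support of $\cE$ is a non-constant family, Lemma \ref{lem:chow} proves the proposition with $s=d$. From now on we assume that $\cE$ is supported on $Y\times V^\circ$ with $\dim Y=d$. Then $\ell_d(E)=0$.

For each $s<d$, filter the geometric generic fibre of $\cE$ with $s$-stable factors. By Theorem \ref{thm:MPT}(2), we may assume that this spreads out to a filtration of $\cE$ whose factors $\cF$ are flat families of $s$-stable sheaves. Each factor is of one of the following types.
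\begin{enumerate}
\item[(a)] Over every dense open set, two fibres of $\cF$ have non-isomorphic $s$-hulls.
\item[(b)] The general fibres of $\cF$ have the same $s$-hull $A$.
\end{enumerate}
In case (b), generic base change for $\Hom(\cF_v,A)$ allows us to assume that $\cF\subset A\boxtimes\cO_{V^\circ}$, with flat quotient $\cT$ of relative dimension less than $s$. We may also assume that the components of the support of $\cT$ are flat with geometrically integral fibres.

Call $\cF$ \emph{moving} if it is of type (a), or if it is of type (b) and the support of $\cT$ has a non-constant component of relative dimension $s-1$. For $s=0$ some factor is moving, since otherwise $V^\circ\to M_m$ would be constant.

Each of these filtrations extends by saturation to a filtration $E_\bullet$ of $E$ with $B$-flat factors $F$. The fibres of the $E_i$ are subsheaves of those of $E$, with $u^s=0$. Hence all fibres of $F$ are $s$-semistable. They lie in a bounded set independent of $B$, because the fibres of $E/E_i$ are quotients of sheaves in $\cM_m$ with fixed Hilbert polynomial. By Lemma \ref{lem:positivity},
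\begin{equation}\label{eq:sum}
\ell^s(E)=\sum_F\ell^s(F),\qquad\ell^s(F)\ge0.
\end{equation}

For a factor of type (b), extend the pull-back of $\cT$ to a flat quotient $T$ of $A\boxtimes\cO_B$. The kernel has $s$-semistable fibres and agrees generically with $F$. So Lemma \ref{lem:models} gives
\begin{equation}\label{eq:typeb}
\ell^s(F)=-\ell^s(T)=(0,\ldots,0,\ \alpha_s\cdot p_*[T]),
\end{equation}
where $[T]$ is the $s$-dimensional support cycle. This is zero if the factor is not moving.

Now let $s$ be the largest index for which some factor $\cF$ is moving. If $s<d-1$, then \eqref{eq:sum} and \eqref{eq:typeb} for the index $s+1$ show that $\ell_j(E)=0$ for $j>s$. In all cases \eqref{eq:sum} now gives $\ell_j(F)=0$ for $s<j<d$, and $\ell_s(F)\le\ell_s(E)$. If $\cF$ is of type (a), we conclude by Lemma \ref{lem:hulls}. If it is of type (b), we conclude by \eqref{eq:typeb} and Lemma \ref{lem:chow}, since $\alpha_s-\varepsilon h^s$ is nef for small $\varepsilon$.
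\end{proof}

Call a linear form $z$ on $U_\R$ \emph{positive} if $(z(u_d),\ldots,z(u_0))>0$. For a set $\Delta$ of linear forms and $w\in U$, we say that \emph{$w>0$ on $\Delta$} if $z(w)>0$ for all $z\in\Delta$. If $\Delta$ is a compact set of positive forms, then its convex hull is compact and consists of positive forms. Convex duality therefore gives the following.
\begin{itemize}
\item[$(*)$] There exists $w\in U$ with $w>0$ on $\Delta$, and every non-zero form which is non-negative on all such $w$ is positive.
\end{itemize}

For a proper scheme $V$ over $M_m$, the $w\in U$ with $\lambda(w)$ ample on $V$ form an open convex cone, possibly empty. Fix a norm, and let $\Delta(V)$ be the compact set of forms of norm one which are non-negative on this cone. Then $\lambda(w)$ is ample on $V$ if and only if $w>0$ on $\Delta(V)$. This remains true if the cone is empty, since $\Delta(V)$ is then the whole unit sphere and $U\ne0$.

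\begin{prop}\label{prop:ample}
Let $V$ be a proper scheme which is finite over $M_m$. Then all elements of $\Delta(V)$ are positive. In particular, some $\lambda(w)$ is ample on $V$.
\end{prop}

\begin{proof}
By $(*)$, it suffices to find a compact set $\Delta$ of positive forms such that $\lambda(w)$ is ample whenever $w>0$ on $\Delta$. We use induction on $\dim V$, the case of dimension zero being trivial. Ampleness can be tested on reduced irreducible components and on finite covers. So we may assume that $V$ is as in the conclusion of Proposition \ref{prop:pencil}.

Let $\Gamma\subset V\times\PP^1$ be the closure of the graph of $f$. Its fibres $\Gamma_y$ over the closed points of $\PP^1$ are closed subschemes of $V$ of smaller dimension. By induction, $\Delta_1=\bigcup_y\Delta(\Gamma_y)$ consists of positive forms.

The set $\Delta_1$ is compact. Indeed, let $z\notin\Delta_1$ have norm one. For each $y$ there is $w_y$ with $z(w_y)<0$ and $\lambda(w_y)$ ample on $\Gamma_y$. Ampleness is open in families, so finitely many $w_y$ serve for all fibres. They exclude a neighbourhood of $z$ from $\Delta_1$.

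If $w>0$ on $\Delta_1$, then $\lambda(w)$ is relatively ample for $\Gamma\to\PP^1$. In particular $\Gamma$ is projective, and we fix a very ample class $H_\Gamma$ on it. For an integral curve in $\Gamma$ meeting $V^\circ$, with normalization $B$, put
\[
z_B(w)=\deg_B\lambda(w)/\deg_BH_\Gamma.
\]
These forms are bounded, so their closure $\Delta_2$ is compact.

We claim that every $z\in\Delta_2$ is positive. By Proposition \ref{prop:pencil}, $z(u_j)=0$ for $j>s$ and $z(u_s)\ge0$, so only the case $z(u_s)=0$ needs proof. The same proposition then shows that $z=\lim z_{B_i}$ with $\deg f_{B_i}/\deg_{B_i}H_\Gamma\to0$. If $w>0$ on $\Delta_1$, the class $\lambda(w)+C\,\cO_{\PP^1}(1)-\eta H_\Gamma$ is ample for some $C,\eta>0$, and therefore $z(w)\ge\eta$. By $(*)$, $z$ is positive.

Put $\Delta=\Delta_2\cup\Delta(V\setminus V^\circ)$, which consists of positive forms by induction, and let $w>0$ on $\Delta$. Then $\lambda(w)$ is ample on $V\setminus V^\circ$. Moreover, since the $H_\Gamma$-degree of a curve bounds its multiplicities, there is a rational $\eta>0$ with
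\[
\lambda(w)\cdot B'\ge\eta\mult_xB'
\]
for all $x\in V^\circ$ and all integral curves $B'\subset V$ through $x$. Hence $\lambda(w)$ is nef.

Let $W\subset V$ be an integral subscheme of dimension $r>0$ meeting $V^\circ$, and blow up a smooth point of $W\cap V^\circ$. The pull-back of $\lambda(w)$ minus $\eta$ times the exceptional divisor is nef. Its top self-intersection is non-negative by Kleiman's theorem, so $\lambda(w)^r\cdot W\ge\eta^r$. The Nakai--Moishezon criterion now shows that $\lambda(w)$ is ample. Both theorems hold for proper schemes, see \cite[Chapter I]{Har70}.
\end{proof}

We arrive at our main result.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety over an algebraically closed field of any characteristic. Let $\gamma$ be the numerical class of a sheaf of dimension $d\ge1$, and let $\alpha\in\Amp^d(X)\times\dots\times\Amp^0(X)$.
\begin{enumerate}
\item The stack of $\alpha$-semistable sheaves of class $\gamma$ has an adequate moduli space $M$, which is a good moduli space in characteristic zero. It is a separated scheme, locally of finite type, and its closed points are the S-equivalence classes.
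\item Every quasi-compact subset of $M$ has quasi-compact closure, and every quasi-compact closed subscheme of $M$ is projective. In particular the irreducible components of $M$ are projective.
\item The scheme $M$ is projective if and only if it has finitely many irreducible components, if and only if the $\alpha$-semistable sheaves of class $\gamma$ are bounded.
\end{enumerate}
\end{thm}

\begin{proof}
Take $M$ from Proposition \ref{prop:existence}. A quasi-compact closed subspace $N\subset M$ is proper and lies in some $M_m$. A proper algebraic space admits a finite surjection from a scheme, and a line bundle on it is ample if its pull-back to this cover is ample, see \cite[Sections 2 and 3]{Kol}. So $N$ is a projective scheme by Proposition \ref{prop:ample}.

This applies to the scheme-theoretic closure of each $M_m$, so $M$ is a scheme. This proves (1) and (2). Each condition in (3) is now equivalent to the quasi-compactness of $M$.
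\end{proof}

\section{Connected components of infinite type}\label{sec:example}

For $d\le2$ the semistable sheaves are bounded, by \cite[Theorem 1.3]{PRT1} and the references given there for $d=1$. So $M$ is always projective in that range. For larger $d$, Theorem \ref{thm:main} does not extend from irreducible to connected components.

\begin{thm}\label{thm:example}
Let $k$ be any algebraically closed field and let $3\le d\le n$. There are a smooth projective variety $X$ of dimension $n$, a class $\gamma$ of dimension $d$ and a non-empty open set of systems $\alpha$, for each of which $M$ has a connected component with infinitely many irreducible components. For $d=n=3$ one can take for $X$ the blow-up of $(\PP^1)^3$ at three points, and $\gamma$ of rank two.
\end{thm}

We first treat $d=n=3$. We shall join sheaves close to $\cO(L)\oplus\cO(-L)$ by an infinite chain of families, along which $L$ tends to infinity while its $\alpha_2$-degree stays bounded.

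\subsection{The threefold}
Let $Y$ be the blow-up of $(\PP^1)^3$ at $o=(0,0,0)$ and $o'=(\infty,\infty,\infty)$, with exceptional planes $\Pi,\Pi'$. Let $\pi\colon X\to Y$ be the blow-up at $y_0=(1,1,1)$, with exceptional plane $\Sigma$. Fix $c\in k\setminus\{0,1\}$ and let $H_i$ be the divisor $\{x_i=c\}$.

We use three kinds of smooth rational curves on $Y$, none of which contains $y_0$:
\begin{itemize}
\item the \emph{axes} $l_i,l'_i$, that is, the strict transforms of the curves through $o$ and $o'$ along which only $x_i$ varies;
\item the \emph{lines} in $\Pi$ and $\Pi'$, of classes $e$ and $e'$;
\item the \emph{rulings} of class $f_i$, that is, the curves along which only $x_i$ varies and which avoid $o,o',y_0$.
\end{itemize}
The six axes are disjoint and have conormal bundle $\cO(1)^{\oplus2}$. The rulings of a given class form a connected family. For distinct $c_2,c_3\in k^*$, the rulings $\{x_2=\tau c_2,\ x_3=\tau c_3\}$ tend for $\tau\to0$ to the reduced union of $l_1$ and a line in $\Pi$. For $\tau\to\infty$ they tend to the union of $l'_1$ and a line in $\Pi'$. The same holds for the other indices, so $f_i=l_i+e=l'_i+e'$.

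For $L=\sum a_iH_i-b\Pi-b'\Pi'$ and $\sigma=a_1a_2+a_1a_3+a_2a_3$, we find
\begin{equation}\label{eq:square}
\begin{split}
L^2={}&a_2a_3(l_1+l'_1)+a_1a_3(l_2+l'_2)+a_1a_2(l_3+l'_3)\\
&+(\sigma-b^2)e+(\sigma-b'^2)e'.
\end{split}
\end{equation}
For $D_0=3(H_1+H_2+H_3)-5\Pi-5\Pi'$ the last two coefficients equal $2$.

The divisor $D_0$ has degree $3$ on the rulings, and degree $-1$ on the strict transforms of the general curves $\tau\mapsto(c_1\tau,c_2\tau,c_3\tau)$. Both families cover a dense subset of $X$, so their classes are nef. Hence some class in $\Amp^2(X)$ is orthogonal to $D_0$. Let $\alpha_2$ be any class in a small neighbourhood of it, and let $\alpha_3,\alpha_1,\alpha_0$ be arbitrary. Adding a small real multiple of $H_1$ to $D_0$, we get a real divisor $D$ with $D\cdot\alpha_2=0$, for which the last two coefficients in \eqref{eq:square} exceed $1$.

Round down the coefficients $a_i,b,b'$ of $tD$, and let $t$ increase from a large value $t_0$. When several coefficients jump together, raise them one at a time. This gives an infinite sequence of integral divisors $L=tD+O(1)$, which we call \emph{the path}. Each is obtained from its predecessor by adding one of $H_1,H_2,H_3,-\Pi,-\Pi'$. They satisfy $|L\cdot\alpha_2|\le C_0$, with $C_0$ independent of $t_0$ and $\alpha_2$.

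Fix an integer $N$ with $N\Sigma\cdot\alpha_2>2C_0$ throughout the neighbourhood, and put
\[
\gamma=2[\cO_X]-2[\cO_{\mathrm{pt}}]-[\cO_{N\Sigma}].
\]

\subsection{Stable sheaves}
We view the $\cO_Y(\pm L)$ as subsheaves of $k(Y)$, equal to $\cO_Y$ near $y_0$. Let $L,L'$ be equal or consecutive members of the path. A subsheaf $F\subset\cO_Y(L)\oplus\cO_Y(-L')$ is called \emph{admissible} if it equals $\cO_Y^{\oplus2}$ near $y_0$, its classes $c_1$ and $c_2$ vanish numerically, and $\chi(F)\ge0$. For such $F$ put
\[
F^\sharp=\ker(\pi^*F\to\cO_{N\Sigma}),
\]
where the map is the sum of the two coordinates. The subsheaves of $F^\sharp$ of colength $\chi(F)$ have class $\gamma$.

\begin{lem}\label{lem:stable}
If $t_0$ is large, these subsheaves are slope-stable, and for given $F$ they lie in a single connected component of $M$. This component is the same for two admissible sheaves one of which has finite colength in the other. It is constant along a connected family of admissible subsheaves with flat quotient.
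\end{lem}

\begin{proof}
The slope of $F^\sharp$ is $-N\Sigma\cdot\alpha_2/2$. Let $P\subset F^\sharp$ have rank one. If one of its two projections vanishes, then $P$ lies in $\cO(L-N\Sigma)$ or in $\cO(-L'-N\Sigma)$. Hence
\[
c_1(P)\cdot\alpha_2\le C_0-N\Sigma\cdot\alpha_2<-N\Sigma\cdot\alpha_2/2.
\]
Otherwise $L-c_1(P)$ and $-L'-c_1(P)$ are both effective. Since $\alpha_2$ is ample, the norm of an effective class is at most $C$ times its $\alpha_2$-degree. Therefore
\[
\|L+L'\|\le C\,(2C_0-2c_1(P)\cdot\alpha_2).
\]
For large $t_0$ this again forces $c_1(P)\cdot\alpha_2<-N\Sigma\cdot\alpha_2/2$. So $F^\sharp$ and its subsheaves of finite colength are slope-stable.

A subsheaf of colength $r$ is reached by taking $r$ successive kernels of maps onto sheaves of length one. At each step the choices form a projective scheme over $X$ whose fibres are non-empty projective spaces. So the scheme of such chains is projective and connected. In a flat family it is projective over the base, with non-empty connected fibres. Since $F\mapsto F^\sharp$ preserves inclusions and the flat families in question, the remaining assertions follow.
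\end{proof}

We say that two admissible sheaves are \emph{linked} if they give the same component.

For each axis $l$, refine the filtration of $\cO_Y$ by the powers of $I_l$ to one whose factors are line bundles on $l$, using $I_l^j/I_l^{j+1}\cong\cO_l(j)^{\oplus(j+1)}$. We get increasing pure curves $l[\nu]$ with cycle $\nu l$ and $\chi(\cO_{l[\nu]})=O(\nu^{3/2})$. A \emph{configuration} is a scheme-theoretic union of curves $l[\nu]$, at most one for each axis, of distinct lines and of distinct rulings. A \emph{node} is a sheaf
\[
I_Z(L)\oplus I_{Z'}(-L),
\]
where $L=tD+O(1)$ is in the path and $Z,Z'$ are configurations with $[Z]+[Z']=L^2$, whose numbers $r,r'$ of lines in $\Pi$ satisfy $r+r'\ge t^2/2$.

\begin{lem}\label{lem:nodes}
If $t_0$ is large, all nodes are admissible.
\end{lem}

\begin{proof}
Only the Euler characteristic needs checking. The curves $Z,Z'$ have degree $O(t^2)$, so a node has $\chi=-\chi(\cO_Z)-\chi(\cO_{Z'})+O(t^3)$. For curves without common components, $\chi(\cO_{Z_1\cup Z_2})\le\chi(\cO_{Z_1})+\chi(\cO_{Z_2})$. A plane curve of degree $r$ has $\chi=r(3-r)/2\le1$, and the thickened axes and the rulings contribute $O(t^3)$. So a node has
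\[
\chi\ge(r^2+r'^2)/2-O(t^3)\ge t^4/16-O(t^3).\qedhere
\]
\end{proof}

\subsection{The chain}
Given maps $\phi_i\colon G_i\to T$ for $i=1,2$, the subsheaves $\ker(\phi_1+\tau\phi_2)\subset G_1\oplus G_2$ with $\tau\in k^*$ form an orbit of the group scaling one summand. Their two limits in the Quot scheme are
\[
\ker\phi_1\oplus\phi_2^{-1}(\im\phi_1)\qquad\text{and}\qquad\phi_1^{-1}(\im\phi_2)\oplus\ker\phi_2.
\]
We use this in two situations. In both, $T$ is supported away from $y_0$, one limit is a node, and the other has finite colength in a node. All members of the family are then admissible, and the two nodes are linked.

\emph{Transfer of a curve.}
Suppose that $Z\subset Z_+$ and $Z'\subset Z'_+$ are configurations, and that in both cases the cycles differ by the same smooth rational curve $B$. The sheaves $(I_Z/I_{Z_+})(L)$ and $(I_{Z'}/I_{Z'_+})(-L)$ are pure with cycle $B$, so they are line bundles on $B$. Let $T$ be the one of larger degree, and embed the other in it. The construction, with $G_1=I_Z(L)$ and $G_2=I_{Z'}(-L)$, links
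\begin{equation}\label{eq:transfer}
I_{Z_+}(L)\oplus I_{Z'}(-L)\qquad\text{and}\qquad I_Z(L)\oplus I_{Z'_+}(-L),
\end{equation}
provided they are nodes.

\emph{Transfer of a divisor.}
Let $S$ be one of $H_i,\Pi,\Pi'$, and let $L$ and $L-S$ be consecutive members of the path, in either order. Let $Z$ be a configuration with no component in $S$. Let $W_1,W_2$ be effective divisors on $S$ without common components, such that
\[
T:=\cO(L)|_S(W_1)\cong\cO(S-L)|_S(W_2).
\]
The equations of $W_1$ and $W_2$ define maps to $T$ from $G_1=I_Z(L)$ and $G_2=\cO(S-L)$. The construction links
\begin{equation}\label{eq:divisor}
I_{Z\cup W_2}(L)\oplus\cO(-L)\qquad\text{and}\qquad I_Z(L-S)\oplus I_{W_1}(S-L),
\end{equation}
provided they are nodes. Indeed, one limit is the first sheaf. The other is contained in the second sheaf and agrees with it away from the finite set $Z\cap S$.

Call a node \emph{standard} if $Z'=\emptyset$ and $Z$ consists of thickened axes and lines, in the numbers given by \eqref{eq:square}. Standard nodes exist for every $L$ in the path.

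\begin{lem}\label{lem:step}
Every standard node for $L$ is linked to a standard node for the successor of $L$.
\end{lem}

\begin{proof}
By symmetry there are two cases.

Suppose that the successor is $L-\Pi$. Write the given configuration as $Z\cup W_2$, where $W_2$ consists of its $\sigma-b^2$ lines in $\Pi$. Let $W_1$ be a union of $\sigma-(b+1)^2$ general lines in $\Pi$. The restrictions of $\cO(L)$ and $\cO(\Pi-L)$ to $\Pi$ have degrees $b$ and $-b-1$, so \eqref{eq:divisor} applies. We then transfer the lines of $W_1$ to the first summand, one at a time, by \eqref{eq:transfer}. The result is standard.

Suppose that the successor is $L+H_3$, and let $Z$ be the given configuration. On $H_3\cong\PP^1\times\PP^1$, take $W_1=\emptyset$, and let $W_2$ consist of $2a_2$ distinct rulings of class $f_1$ and $2a_1$ distinct rulings of class $f_2$. By \eqref{eq:divisor}, applied to $L+H_3$, our node is linked to
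\[
I_{Z\cup W_2}(L+H_3)\oplus\cO(-L-H_3).
\]
We now remove the rulings one at a time. Transfer a ruling to the second summand, and degenerate it there to the union of an axis and a line. Transfer the axis to the first summand, replacing $l[\nu]$ by $l[\nu+1]$. Then move the remaining line to general position in its plane, and transfer it as well. For half of the rulings of each class we use the degeneration towards $o$, and for the other half the one towards $o'$. By \eqref{eq:square} the result is standard.

In both cases the total number of lines in $\Pi$ stays between its values for the two standard nodes. So the sheaves between consecutive moves are nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:step}, one connected component of $M$ contains, for every $L$ in the path, a slope-stable sheaf having a rank one subsheaf with $c_1=L-N\Sigma$. The degrees
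\[
(L-N\Sigma)\cdot(H_1+H_2+H_3)^2=2(a_1+a_2+a_3)
\]
tend to infinity, so these sheaves are not bounded. The component is therefore not quasi-compact, and by Theorem \ref{thm:main} it has infinitely many irreducible components. This settles $d=n=3$.

For $d=n>3$, pull all the families back to $X_1=X\times\PP^{d-3}$. Restriction to general fibres of the two projections shows that their members are slope-stable for the curve classes $\alpha_2\times[\mathrm{pt}]+a\,[\mathrm{pt}]\times[\mathrm{line}]$ with $a>0$. These classes fill an open subset of $\Amp^{d-1}(X_1)$.

For $n>d$, let $X_1$ be the $d$-dimensional example, and push the families forward along $X_1\times\{\mathrm{pt}\}\subset X_1\times\PP^{n-d}$. Their members are slope-stable whenever $\alpha_{d-1}$ restricts to a class in the open set already found. This is an open condition, and it remains to see that ample classes satisfying it exist. Let $H$ be the hyperplane class of $\PP^{n-d}$. The classes $\sum_i\beta_{d-1-i}H^i$ with all $\beta_j\in\Amp^j(X_1)$ are nef, since $H$ is base point free. They form an open set, so they are ample, and they restrict to $\beta_{d-1}$.

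In both cases the chain remains connected and unbounded.
\end{proof}

\section{Chamber structure}\label{sec:chambers}

The uniformity in Theorem \ref{thm:limits} also allows us to remove the boundedness hypothesis from \cite[Section 6]{MPT}, provided that we consider finitely many irreducible components at a time.

\begin{prop}
Let $\cZ$ be a finite union of irreducible components of the stack of sheaves of class $\gamma$, and let $K\subset\Amp^d(X)\times\dots\times\Amp^0(X)$ be compact. There is a finite set of numerical classes $\delta$ with the following property. For $\alpha\in K$, the $\alpha$-semistable locus of $\cZ$ depends only on the signs, in $\{-,0,+\}$, of the rational bilinear forms
\[
\deg_{\alpha_j}\delta\cdot\deg_{\alpha_d}\gamma-\deg_{\alpha_j}\gamma\cdot\deg_{\alpha_d}\delta,\qquad0\le j<d.
\]
For each $\alpha$, the image of this locus in $M$ is closed and projective.
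\end{prop}

\begin{proof}
The set $\cZ$ is the closure of a bounded set. By Theorem \ref{thm:limits}, the sheaves $E$ in $\cZ$ which are semistable for some element of $K$ are bounded. Consider their pure $d$-dimensional quotients whose slope is at most that of $E$ for some element of $K$. By \eqref{eq:linear} and Theorem \ref{thm:MPT}(1), these quotients have finitely many classes $\delta$. For $\alpha\in K$, such a sheaf $E$ is $\alpha$-semistable exactly when none of these quotients destabilizes it, and this is decided by the signs above. The last assertion follows from Theorem \ref{thm:main}, since the locus is closed and quasi-compact in $\cM$.
\end{proof}

\end{document}
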